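\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esup}{ess\,sup}

\begin{document}
\title[Massless electron limit for large data]
{The massless electron limit of the two-species Vlasov--Poisson--Boltzmann system for large data}
\author{Claude}
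\date{Autonomous unpublished manuscript}

\begin{abstract}
The ionic Vlasov--Poisson--Boltzmann system rests on the Boltzmann relation $n=e^{\phi/\theta}$ for the electron density. We derive it from the two-species Vlasov--Poisson--Boltzmann system, including ion--electron collisions, as the mass ratio tends to zero. We work with global renormalized solutions and use only the energy and entropy bounds. In $\R^3$, with a Maxwellian at infinity, solutions with arbitrarily large and ill-prepared data converge strongly and globally in time, up to a subsequence, to a renormalized solution of the ionic system. On the torus, where the full hard-sphere model is covered, the Boltzmann relation holds for arbitrary data. For well-prepared data the solutions converge to the ionic system with a self-consistent electron temperature, as long as that system has a strong solution.
\end{abstract}

\maketitle
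\tableofcontents

\section{Introduction}

\subsection{Problem Setup and Main Results}
A plasma is made of heavy ions and light electrons, which collide with each other and move in the field that they generate. Let $\delta^2$ be the electron-to-ion mass ratio, $0<\delta\le\frac12$, and measure the velocity of each species in units of its own thermal speed. The distribution functions $F(t,x,v)$ of the ions and $f(t,x,\xi)$ of the electrons then solve the \emph{two-species Vlasov--Poisson--Boltzmann system}
\begin{equation}\label{two}
\begin{aligned}
\partial_tF+v\cdot\nabla_xF-\nabla\phi\cdot\nabla_vF&=\nu Q(F,F)+\frac\sigma\delta Q_{ie}(F,f),\\
\delta\,\partial_tf+\xi\cdot\nabla_xf+\nabla\phi\cdot\nabla_\xi f&=\eta Q(f,f)+\sigma Q_{ei}(f,F),\\
\Delta\phi&=n-\rho,\qquad n=\int f\dd\xi,\quad \rho=\int F\dd v .
\end{aligned}
\end{equation}
Here $v,\xi\in\R^3$ and $x\in\Omega$, where $\Omega=\R^3$ or $\Omega=\T^3=\R^3/\mathbb Z^3$. Collisions within one species are described by
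\[
Q(g,h)=\iint B(v-v_*,\omega)\{g(v')h(v_*')-g(v)h(v_*)\}\dd v_*\dd\omega=Q^+(g,h)-g\,Lh,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$, $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$ and $\omega\in\mathbb S^2$. The cross collisions are
\begin{equation}\label{cross}
\begin{gathered}
Q_{ie}(F,f)=\iint B_1(z,\omega)(F'f'-Ff)\dd\xi\dd\omega,\qquad
Q_{ei}(f,F)=\iint B_1(z,\omega)(F'f'-Ff)\dd v\dd\omega,\\
z=\xi-\delta v,\qquad v'=v+\frac{2\delta}{1+\delta^2}(z\cdot\omega)\omega,\qquad
\xi'=\xi-\frac{2}{1+\delta^2}(z\cdot\omega)\omega,
\end{gathered}
\end{equation}
where $F'=F(v')$ and $f'=f(\xi')$. The map $(v,\xi)\mapsto(v',\xi')$ is an orthogonal reflection of $\R^6$, and it sends $z$ to $z'=z-2(z\cdot\omega)\omega$.

With $\hat z=z/|z|$, we take $B=|z|^\gamma b(|\hat z\cdot\omega|)$ and $B_1=\Phi(|z|)b_1(|\hat z\cdot\omega|)$. The functions $b,b_1$ are bounded and positive almost everywhere, $\Phi\in C^1(0,\infty)$ is positive, and
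\begin{equation}\label{ker}
-3<\gamma\le1,\qquad \Phi(r)+r|\dot\Phi(r)|\le C(r^\alpha+r^{-\alpha})\quad\text{for some }\alpha\in[0,1].
\end{equation}
The constants $\nu,\sigma\ge0$ are fixed. The electron collision frequency $\eta>0$ may depend on $\delta$, provided
\begin{equation}\label{window}
\delta\eta+\delta/\eta\to0\qquad\text{as }\delta\to0 .
\end{equation}
Hard spheres correspond to $B=B_1=|z\cdot\omega|$ and constant $\eta$.

Formally, the electrons become Maxwellian with density $e^{\phi/\theta}$ as $\delta\to0$. This leads to the \emph{ionic Vlasov--Poisson--Boltzmann system}
\begin{equation}\label{ion}
\partial_tF+v\cdot\nabla_xF-\nabla\phi\cdot\nabla_vF=\nu Q(F,F),\qquad \Delta\phi=e^{\phi/\theta}-\rho .
\end{equation}
In $\R^3$ the electron temperature is the temperature at infinity, $\theta=1$. On $\T^3$ it is an unknown function of time, determined by
\begin{equation}\label{law}
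\frac32\theta(t)+\frac12\iint|v|^2F\dd v\dd x+\frac12\|\nabla\phi\|_2^2=\bar{\mathcal E}=\text{const}.
\end{equation}
For $\nu=0$, \eqref{ion} is the Vlasov--Poisson system for ions. To our knowledge, the existing derivations of such systems from energy-conserving collisions either assume uniform regularity of the solutions or require electrons close to equilibrium. We remove both restrictions for \eqref{two}.

\medskip
Let $M_{u,\theta}=(2\pi\theta)^{-3/2}e^{-|\cdot-u|^2/(2\theta)}$ and $\M=M_{0,1}$. Put
\begin{gather*}
\mathsf h(a,\bar a)=a\log\frac a{\bar a}-a+\bar a,\qquad d(a,a')=(a-a')\log\frac a{a'},\\
H(g|\bar g)=\int\mathsf h(g,\bar g),\quad H(g)=\int g\log g,\quad
D(g)=\frac14\int B\,d(gg_*,g'g_*'),\quad D_1=\frac12\int B_1\,d(Ff,F'f'),
\end{gather*}
where the integrals are over all variables except time. The free energy and the total dissipation are
\[
\mathcal F=H(F|\M)+H(f|\M)+\frac12\|\nabla\phi\|_2^2,\qquad
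\mathcal D(t)=\int_0^t\Big\{\nu D(F)+\frac\eta\delta D(f)+\frac\sigma\delta D_1\Big\}.
\]
On $\T^3$ we also use the energy $\mathcal E=\frac12\int|v|^2F+\frac12\int|\xi|^2f+\frac12\|\nabla\phi\|_2^2$.

A \emph{renormalized solution} of \eqref{two} with data $(F_0,f_0)$ consists of $F,f\ge0$ and $\phi\in L^\infty(0,\infty;\dot H^1)$ with $\Delta\phi=n-\rho$ and the following properties.
\begin{itemize}
\item For every $\beta\in C^1[0,\infty)$ with $(1+y)\dot\beta(y)$ bounded, the equations for $\beta(F)$ and $\beta(f)$ given by the chain rule hold weakly, with data $\beta(F_0)$ and $\beta(f_0)$.
\item The continuity equation $\partial_t\rho+\dv\int vF\dd v=0$ holds, with datum $\int F_0\dd v$.
\item For almost every $t$,
\begin{equation}\label{free}
\mathcal F(t)+\mathcal D(t)\le\mathcal F(0).
\end{equation}
On $\T^3$ both species have unit mass, and the two parts of \eqref{free} hold separately:
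\begin{equation}\label{sep}
\mathcal E(t)\le\mathcal E(0),\qquad H(F(t))+H(f(t))+\mathcal D(t)\le H(F_0)+H(f_0).
\end{equation}
\end{itemize}
Such solutions exist globally whenever $\mathcal F(0)<\infty$; see Appendix~\ref{appA}. By a renormalized solution of \eqref{ion} we mean that the Poisson equation in \eqref{ion} holds and that $F$ has the first two properties.

A \emph{strong solution} of \eqref{ion} on $[0,T]$ is a solution with $\bar F\ge0$ locally Lipschitz, $\bar\phi$ and $\nabla\bar\phi$ bounded, and
\begin{equation}\label{strong}
\bar F+|\nabla_v\bar F|\le Ce^{-c|v|^2}\qquad\text{for some }c,C>0 .
\end{equation}
On $\T^3$ we also require unit mass, \eqref{law}, $0<\bar\theta\in C^1[0,T]$ and $\bar\phi\in C^1([0,T];C^1(\T^3))$.

\medskip
From now on $(F^\delta,f^\delta,\phi^\delta)$ is any family of renormalized solutions of \eqref{two} with
\begin{equation}\label{C0}
\mathcal F^\delta(0)\le C_0,
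\end{equation}
where $C_0$ is arbitrary, and \eqref{ker} and \eqref{window} are in force. There are two main results.

\begin{theorem}[\bf Whole space]\label{t1}
Let $\Omega=\R^3$ and $\alpha<1$, and suppose that $F_0^\delta\to F_0$ in $L^1_\loc$. Then every sequence $\delta\to0$ has a subsequence along which
\[
\int_0^T\!\!\int_K\Big\{\|F^\delta-F\|_{L^1_v}+\|f^\delta-e^{\phi}\M\|_{L^1_\xi}+|\nabla\phi^\delta-\nabla\phi|\Big\}\dd x\dd t\to0
\]
for all $T<\infty$ and all compact $K$. The limit $(F,\phi)$ is a global renormalized solution of \eqref{ion} with $\theta=1$ and datum $F_0$, and for almost every $t$
\begin{equation}\label{limfree}
H(F|\M)+H(e^\phi\M|\M)+\frac12\|\nabla\phi\|_2^2+\nu\int_0^tD(F)\le C_0 .
\end{equation}
Suppose in addition that $\gamma\le0$ or $\nu=0$, and that \eqref{ion} has a strong solution on $[0,T]$ with datum $F_0$. Then the whole family converges to this solution on $[0,T]$.
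\end{theorem}

\begin{theorem}[\bf Torus]\label{t2}
Let $\Omega=\T^3$ and $\alpha\le1$.

\smallskip\noindent
$(1)$ There is a compact interval $I\subset(0,\infty)$, depending only on $C_0$, such that for every $T<\infty$
\[
\int_0^T\inf\Big\{\|f^\delta(t)-e^{\psi/\theta}M_{u,\theta}\|_1+\|\nabla\phi^\delta(t)-\nabla\psi\|_1\Big\}\dd t\to0 .
\]
The infimum is over $\psi\in H^1(\T^3)$, $\theta\in I$ and $u\in\R^3$ with $\sigma u=0$.

\smallskip\noindent
$(2)$ Let $(\bar F,\bar\phi,\bar\theta)$ be a strong solution of \eqref{ion}--\eqref{law} on $[0,T]$, and put $\bar f=e^{\bar\phi/\bar\theta}M_{0,\bar\theta}$. Suppose that $F_0^\delta\to\bar F(0)$ in $L^1$ and
\begin{equation}\label{prep}
\limsup_{\delta\to0}\mathcal E^\delta(0)\le\bar{\mathcal E},\qquad
\limsup_{\delta\to0}\{H(F_0^\delta)+H(f_0^\delta)\}\le H(\bar F(0))+H(\bar f(0)),
\end{equation}
as is the case for $(F_0^\delta,f_0^\delta)=(\bar F(0),\bar f(0))$. Then
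\[
\esup_{0\le t\le T}\Big\{\|\jp v^2(F^\delta-\bar F)\|_1+H(f^\delta|\bar f)+\|\nabla\phi^\delta-\nabla\bar\phi\|_2^2\Big\}\to0 .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{t1} asks nothing of the electron data beyond \eqref{C0}. They may contain vacuum, be far from any Maxwellian, and have no limit. In Theorem~\ref{t2}(2) the strong solution may be large, and the two species may have different temperatures. The proofs are unchanged if ion--ion and electron--electron collisions have different kernels of the form $B$.
\end{remark}

\begin{remark}
With $\theta=1$ and $\nu=1/\varepsilon$, \eqref{ion} is the system whose compressible Euler--Poisson limit is studied by Ye, Zhou and Wu \cite{YZW} and by Li and Wang \cite{LW}. Suppose that strong solutions of \eqref{ion} converge as $\varepsilon\to0$ to the local Maxwellian of an ionic Euler--Poisson flow. If $\gamma\le0$, then by Theorem~\ref{t1} the same flow is the iterated limit, first $\delta\to0$ and then $\varepsilon\to0$, of the two-species solutions covered by that theorem which have the same ion data.
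\end{remark}

\begin{remark}
The arguments use compactness and give no rate. In $\R^3$ the hard-sphere cross kernel, for which $\alpha=1$, is not covered when $\sigma>0$, and we do not prove uniqueness of the limit when $\gamma>0$ and $\nu>0$. On $\T^3$ we do not identify the temperature for ill-prepared data.
\end{remark}

\subsection{Difficulties and Innovations}

\subsubsection{\bf No time compactness for the electrons}
The factor $\delta$ in front of $\partial_tf$ allows arbitrary oscillations in time, so weak limits cannot be taken in the nonlinear terms. We take limits separately in each time window $[t,t+\delta]$. After rescaling, velocity averaging applies there, and the dissipation tends to zero for almost every $t$. The limit in such a window is a local Maxwellian that solves the Vlasov equation.

\subsubsection{\bf Maxwellians with measurable parameters}
The parameters of this Maxwellian are only measurable, there may be vacuum, and neither $f\nabla\phi$ nor the heat flux is known to be integrable. One cannot expand $\log f$ and compare powers of $\xi$. In Lemma~\ref{rigid} we use indicators of superlevel sets of $f$ near a velocity $\Lambda e$ with $\Lambda\to\infty$. Free transport dominates there, and suitable levels isolate first the temperature and then the mean velocity.

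\subsubsection{\bf Singular cross collisions}
The ion equation contains $\delta^{-1}Q_{ie}$, while $\rho n$ is not known to be integrable. After a concave renormalization $\beta$, this term is the sum of a friction force, small errors and a nonnegative measure. The friction vanishes because of the dissipation. We do not show directly that the measure vanishes. Instead, Lemma~\ref{weak} shows that its mass is small when $\sup y|\ddot\beta(y)|$ is small, and a second renormalization then removes it.

\subsubsection{\bf The temperature on the torus}
Renormalized solutions satisfy only an energy inequality, so \eqref{law} cannot be obtained by passing to the limit. But the electrons in \eqref{ion}--\eqref{law} are isentropic. The energy inequality therefore bounds their temperature from above, and the entropy inequality bounds it from below. Since only the total entropy is monotone, this requires a \emph{lower} bound on the entropy and the entropy production of the ions. Proposition~\ref{stab} gives one with a logarithmic loss, which an Osgood argument can absorb.

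\subsection{Relevant literature}
We begin with the ionic models. Weak solutions of the Vlasov--Poisson system for ions were constructed by Bouchut \cite{Bou}, and global well-posedness on $\T^3$ is due to Griffin-Pickering and Iacobelli \cite{GPI}. The papers \cite{YZW,LW} develop Hilbert expansions for \eqref{ion}, following Guo and Jang \cite{GJ}, around the global flows of Guo and Pausader \cite{GP}. All these ionic results take the Boltzmann relation as given. The present work started from the question of justifying the model used in \cite{YZW}.

Next we turn to derivations. Formal expansions in the mass ratio go back to Degond and Lucquin-Desreux \cite{DLD}. The closest rigorous work is that of Bardos, Golse, Nguyen and Sentis \cite{BGNS}. They obtained the Boltzmann relation, with a temperature fixed by energy conservation, for a model without cross collisions and under a priori regularity assumptions on the solutions. Flynn and Guo \cite{FG} treated the Vlasov--Poisson--Landau system with cross collisions, for smooth solutions with electrons close to equilibrium. They also state that the disappearance of ion--electron collisions in the limit is invalid for hard spheres. For the operator \eqref{cross} it does hold, by the parity computation in Lemma~\ref{smooth}. Herda \cite{Her} used renormalized solutions in a massless electron limit with a linear Fokker--Planck operator, which prescribes the temperature. At the fluid level the limit was justified in \cite{GGPS}.

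Our tools come from the theory of DiPerna and Lions \cite{DL,DLode} and its extension by Lions \cite{Lions} to the Vlasov--Poisson--Boltzmann system; see also \cite{Mis}. From \cite{Lions} we take the compactness of the gain term, the double renormalization, the use of $\log(1+F)$ to obtain strong convergence, and the idea of an $L^1$ comparison with strong solutions. Translating time windows is the standard device for long-time asymptotics. It was applied to the Vlasov--Poisson--Boltzmann equation by Desvillettes and Dolbeault \cite{DD}, who also studied its Maxwellian solutions.

\bigskip
\noindent\textbf{Notation.}
A dot denotes the derivative of a function of one real variable, and a prime always denotes a post-collisional value. We write $\jp v=(1+|v|^2)^{1/2}$, and $\|\cdot\|_p$ is the $L^p$ norm in all variables except time. On $\R^3$, $\dot H^1=\{\phi\in L^6:\nabla\phi\in L^2\}$; on $\T^3$ it means $H^1$. Constants are independent of $\delta$, and the superscript $\delta$ is often omitted. Local statements on $[0,\infty)$ include $t=0$.

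We denote by $\cB$ the set of concave $\beta\in C^2[0,\infty)$ such that $\beta(0)=0$, $0\le\dot\beta\le1$ and $\dot\beta$ has compact support. We put $[\beta]=\sup_yy|\ddot\beta(y)|$. Fix a smooth nonincreasing function $\chi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define $\beta_k\in\cB$ by $\dot\beta_k(y)=\chi_0(k^{-1}\log(1+y))$. Then $\beta_k(y)\uparrow y$, $\dot\beta_k\uparrow1$ and $[\beta_k]\le C/k$.

\bigskip
\noindent\textbf{The structure.}
Section~\ref{s2} contains the classification of Maxwellian solutions and the estimates for cross collisions. Section~\ref{s3} treats the electrons and Section~\ref{s4} the ions. The theorems are proved in Section~\ref{s5}. Appendix~\ref{appA} constructs renormalized solutions, and Appendix~\ref{appB} states the standard tools used throughout.

\section{New Lemmas for Maxwellians and Cross Collisions}\label{s2}

\begin{lemma}\label{rigid}
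Let $\psi\in L^\infty(0,1;\dot H^1)$, and let $f(s,x,\xi)\ge0$ satisfy $H(f(s)|\M)\le C$ for $0<s<1$, with unit mass if $\Omega=\T^3$. Suppose that $f(s,x,\cdot)$ is a Maxwellian or zero for almost every $(s,x)$, and that
\begin{equation}\label{vlasov}
\partial_s\beta(f)+\xi\cdot\nabla_x\beta(f)+\dv_\xi(\beta(f)\nabla\psi)=0\qquad\text{whenever }\dot\beta\in C_c[0,\infty).
\end{equation}
Then $f=e^{(\psi+c(s))/\theta}M_{u,\theta}$ for constants $u\in\R^3$, $\theta>0$ and a function $c(s)$. If $\Omega=\R^3$, then $u=0$, $\theta=1$ and $c=0$.
\end{lemma}

\begin{proof}
Write $f=nM_{u,\theta}$ with measurable parameters, and set $\theta=0$ where $n=0$. For $\kappa>0$ the function $\one_{\{y>\kappa\}}$ is a bounded pointwise limit of functions $\beta$ allowed in \eqref{vlasov}. Hence, for a unit vector $e$ and levels $\kappa_\Lambda>0$, the function $g_\Lambda(s,x,\zeta)=\one_{\{f(s,x,\Lambda e+\zeta)>\kappa_\Lambda\}}$ solves
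\[
\partial_sg_\Lambda+(\Lambda e+\zeta)\cdot\nabla_xg_\Lambda+\dv_\zeta(g_\Lambda\nabla\psi)=0 .
\]
If $g_\Lambda\to g$ almost everywhere as $\Lambda\to\infty$, division by $\Lambda$ gives
\begin{equation}\label{edir}
e\cdot\nabla_xg=0 .
\end{equation}
On $\T^3$ we may also integrate in $x$ before taking the limit. Since $\nabla\psi$ has mean zero, this shows that if $g$ is independent of $x$, then it is independent of $s$. On $\R^3$ we use instead the identity
\begin{equation}\label{hmax}
\int\mathsf h(nM_{u,\theta},\M)\dd\xi=\mathsf h(n,1)+\frac n2\big\{|u|^2+3(\theta-1-\log\theta)\big\}.
\end{equation}
It shows that $(n,u,\theta)$ lies outside a given neighbourhood of $(1,0,1)$ only on a set of finite measure.

\smallskip\noindent
{\bf Step 1. The temperature.} Take $\kappa_\Lambda=e^{-\Lambda^2/(2\lambda)}$. For all but countably many $\lambda>0$ the set $\{\theta=\lambda\}$ is null, and then $g=\one_{\{\theta>\lambda\}}$ for every $e$. By \eqref{edir}, $\theta$ is independent of $x$. On $\R^3$ it follows that $\theta=1$. On $\T^3$ it follows that $\theta$ is constant, and it is positive because the mass is one. In both cases $n>0$ almost everywhere.

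\smallskip\noindent
{\bf Step 2. The mean velocity.} Take $\kappa_\Lambda=e^{-\Lambda^2/(2\theta)}$. At almost every point,
\[
\log f(s,x,\Lambda e+\zeta)-\log\kappa_\Lambda=\Lambda\theta^{-1}(u-\zeta)\cdot e+O(1),
\]
so $g=\one_{\{\zeta\cdot e<u\cdot e\}}$. By \eqref{edir}, $u\cdot e$ is invariant under translations of $x$ in the direction $e$. On $\R^3$ the sets $\{|u\cdot e|>\kappa\}$ are invariant and have finite measure, so $u=0$. On $\T^3$ choose $e$ with rationally independent components. Then $u\cdot e$ is independent of $x$, and hence of $s$. Three linearly independent choices of $e$ show that $u$ is constant.

\smallskip\noindent
{\bf Step 3. The density.} With $M=M_{u,\theta}(\xi)$, equation \eqref{vlasov} now reads
\[
(\partial_s+u\cdot\nabla_x)\beta(nM)+(\xi-u)\cdot\big\{\nabla_x\beta(nM)-\theta^{-1}nM\dot\beta(nM)\nabla\psi\big\}=0 .
\]
The left side is continuous in $\xi$ as a distribution in $(s,x)$, so it vanishes for each $\xi$. Subtract its values at $\xi=u\pm e_i$, where $e_i$ are the coordinate vectors. We obtain
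\[
\theta\nabla_x\Gamma(\log n)=\dot\Gamma(\log n)\nabla\psi\qquad\text{whenever }\dot\Gamma\in C_c(\R).
\]
Let $\Gamma$ tend to the identity, with $|\dot\Gamma|\le1$. For almost every $s$, the functions $\Gamma(\log n)$ have gradients bounded in $L^2$ and converge almost everywhere to the finite function $\log n$. By Poincar\'e's inequality they are bounded in $H^1_\loc$. Thus $\theta\nabla\log n=\nabla\psi$. On $\R^3$ the additive constant is zero, because $\psi\in L^6$ and $\mathsf h(n,1)\in L^1$.
\end{proof}

We next record two properties of the cross collisions. For fixed $(\xi,\omega)$,
\begin{equation}\label{geom}
\xi-\delta v'=z-\frac{2\delta^2}{1+\delta^2}(z\cdot\omega)\omega .
\end{equation}
So $v\mapsto v'$ is affine with determinant in $[\frac35,1]$. Moreover $|\xi-\delta v'|=\lambda|z|$, where $\lambda\in[1-2\delta^2,1]$ depends only on $\delta$ and $|\hat z\cdot\omega|$. The image of the measure $B_1\dd z\dd\omega$ under \eqref{geom} is rotation invariant. Testing with radial functions shows that its density is $\int b_1\lambda^{-3}\Phi(|z|/\lambda)\dd\omega$. By \eqref{ker},
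\begin{equation}\label{jac}
\Big|\iint B_1\{h(v')-h(v)\}\dd v\dd\omega\Big|\le C\delta^2\int|h|\,(|z|^\alpha+|z|^{-\alpha})\dd v\le C\delta^{2-\alpha}\jp\xi\sup_v\jp v^5|h| .
\end{equation}

Secondly, let $\mathsf k(z)=\Phi(|z|)z$. Then $\int B_1(z\cdot\omega)\omega\dd\omega=c_1\mathsf k(z)$ with $c_1>0$. A collision changes the sign of $z\cdot\omega$ and preserves the ball $A_N=\{|v|^2+|\xi|^2\le N^2\}$. By \eqref{elem} and the Cauchy--Schwarz inequality,
\begin{equation}\label{fric}
\Big|\int_{A_N}\mathsf k(z)Ff\dd v\dd\xi\Big|=\frac1{2c_1}\Big|\int_{A_N\times\mathbb S^2}B_1(z\cdot\omega)\omega\,(Ff-F'f')\Big|\le C_N(\rho\,n\,\mathsf d_1)^{1/2},
\end{equation}
where $\mathsf d_1(t,x)$ is the spatial density of $D_1$.

\begin{lemma}\label{weak}
Let $\alpha<1$ and $\beta\in\cB$. Then
\[
\frac\sigma\delta\dot\beta(F^\delta)Q_{ie}(F^\delta,f^\delta)=m_\beta^\delta+S_\beta^\delta,\qquad m_\beta^\delta\ge0,
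\]
with the following bounds for $\chi\in C_c^\infty([0,\infty)\times\Omega\times\R^3)$. For each $R$ there are functions $s^\delta\to0$ in $L^1_\loc([0,\infty)\times\Omega)$ such that
\begin{equation}\label{Sb}
|\langle S^\delta_\beta,\chi\rangle|\le\iint s^\delta\,\|\chi(t,x,\cdot)\|_{C^2}\dd x\dd t\qquad\text{if $\chi$ is supported in }|v|\le R .
\end{equation}
Moreover, with $C$ depending only on $C_0$,
\begin{equation}\label{mb}
\limsup_{\delta\to0}\,\langle m^\delta_\beta,\chi\rangle\le C\Big(\frac1{\log\Lambda}+\Lambda[\beta]\Big)\qquad\text{if }0\le\chi\le1\text{ and }\Lambda>1 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. Put
\[
\tilde\beta(y)=\beta(y)-y\dot\beta(y),\qquad r(a,b)=\beta(b)+\dot\beta(b)(a-b)-\beta(a)\ge0 .
\]
Both $\beta$ and $\tilde\beta$ are bounded. Exchanging pre- and post-collisional variables in the gain term gives
\begin{align*}
\int\chi\dot\beta(F)Q_{ie}\dd v&=\int B_1fF\{\chi'\dot\beta(F')-\chi\dot\beta(F)\}\\
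&=\int B_1f\,r(F,F')\chi'+\int B_1f\beta(F)(\chi'-\chi)-\int B_1f\{\tilde\beta(F')\chi'-\tilde\beta(F)\chi\}.
\end{align*}
For fixed $\delta$ all these terms are integrable in $(t,x)$, by \eqref{elem} and \eqref{jac}. After multiplication by $\sigma/\delta$, the first term defines $m_\beta^\delta$ and the other two define $S_\beta^\delta$.

\smallskip\noindent
{\bf Step 1. Proof of \eqref{Sb}.} Fix $(t,x)$, let $\|\chi\|_{C^2}\le1$, and put $e_f=\int\jp\xi^2f\dd\xi$ and $e_F=\int\jp v^2F\dd v$. Both are bounded in $L^1_\loc$. By \eqref{jac}, the last term is at most $C\delta^{2-\alpha}e_f$.

Consider the set where $|v|\le R$ or $|v'|\le R$. By \eqref{geom}, $|z|\le C\jp\xi$ on this set, and its sections in $v$ have bounded measure. Since $|v'-v|\le2\delta|z|$ and $1\le2-\alpha\le2$,
\[
|\chi'-\chi-(v'-v)\cdot\nabla_v\chi|+|\chi'-\chi|^2\le C(\delta|z|)^{2-\alpha},
\]
and the left side vanishes outside this set. As $B_1|z|^{2-\alpha}\le C\jp z^2$, we get
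\begin{equation}\label{taylor}
\int B_1f\big\{|\chi'-\chi-(v'-v)\cdot\nabla_v\chi|+|\chi'-\chi|^2\big\}\le C\delta^{2-\alpha}e_f .
\end{equation}
The remaining contribution to $S^\delta_\beta$ is $\frac{2c_1\sigma}{1+\delta^2}\iint\beta(F)\nabla_v\chi\cdot\mathsf k(z)f\dd v\dd\xi$. From $|\nabla\mathsf k|\le C(|z|^\alpha+|z|^{-\alpha})$ and $\alpha<1$ we have
\begin{equation}\label{holder}
|\mathsf k(\xi-\delta v)-\mathsf k(\xi)|\le C_R\,\delta^{1-\alpha}\jp\xi\qquad(|v|\le R).
\end{equation}
Also $\int_{|v|\le R}\beta(F)\dd v\le C\min\{1,\rho\}$. So \eqref{Sb} holds with
\[
s^\delta=C\delta^{1-\alpha}e_f+C\min\{1,\rho\}|\mathsf j|,\qquad \mathsf j=\int\mathsf k(\xi)f\dd\xi .
\]
Outside $A_N$ we have $|\mathsf k(\xi)|\le C\jp\xi^{1+\alpha}\le CN^{\alpha-1}\jp\xi^2\jp v^2$. Together with \eqref{fric} and \eqref{holder}, this gives
\[
\rho|\mathsf j|\le C_N(\rho n\mathsf d_1)^{1/2}+(C_N\delta^{1-\alpha}+CN^{\alpha-1})e_fe_F .
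\]
By \eqref{free}, $\iint\mathsf d_1\le C_0\delta/\sigma$. Letting $\delta\to0$ and then $N\to\infty$ shows that $\rho\mathsf j\to0$ locally in measure. Since $1+\alpha<2$, $\mathsf j$ is locally equi-integrable by Lemma~\ref{basic}. Hence $s^\delta\to0$ in $L^1_\loc$.

\smallskip\noindent
{\bf Step 2. Proof of \eqref{mb}.} For $0<a\le y\le b$ let $p(y)=\dot\beta(a)-\dot\beta(y)$, so that $p(y)\le[\beta](y-a)/a$. Then
\begin{equation}\label{self}
a\{\dot\beta(a)-\dot\beta(b)\}^2=2a\int_a^bp\,|\ddot\beta|\dd y\le2[\beta]\int_a^b(y-a)|\ddot\beta|\dd y=2[\beta]\,r(a,b).
\end{equation}
Now let $\zeta=\chi\dot\beta(F)\in[0,1]$, $a=Ff$ and $\mathfrak m=\langle m_\beta^\delta,\chi\rangle<\infty$. By Step 1 and symmetry,
\[
\mathfrak m=\frac\sigma{2\delta}\int B_1(a-a')(\zeta'-\zeta)+o(1),
\]
where we integrate in all variables, including $t$. If $a/a'\notin[\Lambda^{-1},\Lambda]$, then $|a-a'|\le d(a,a')/\log\Lambda$. Otherwise $|a-a'|^2\le\Lambda\min\{a,a'\}\,d(a,a')$. By \eqref{free},
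\[
\mathfrak m\le\frac{C_0}{\log\Lambda}+(C_0\Lambda\,\mathfrak q)^{1/2}+o(1),\qquad
\mathfrak q=\frac\sigma\delta\int B_1\min\{a,a'\}|\zeta'-\zeta|^2 .
\]
By symmetry, $\mathfrak q$ is at most twice the integral over $\{F\le F'\}$. On that set we use $\min\{a,a'\}\le Ff$ and
\[
\zeta'-\zeta=\chi'\{\dot\beta(F')-\dot\beta(F)\}+\dot\beta(F)(\chi'-\chi).
\]
Since $y\dot\beta(y)^2$ is bounded, \eqref{self} and \eqref{taylor} give $\mathfrak q\le8[\beta]\mathfrak m+o(1)$. Young's inequality yields \eqref{mb}.
\end{proof}

The last lemma of this section includes the endpoint $\alpha=1$.

\begin{lemma}\label{smooth}
Let $\alpha\le1$ and $|G(v)|+|\nabla G(v)|\le Ce^{-c|v|^2}$. For every real function $g(\xi)$ and every $\theta>0$,
\[
\delta^{-1}\|Q_{ie}(G,g)\|_{L^1_v}\le C\|\jp\xi^2g\|_{L^1_\xi},\qquad
\lim_{\delta\to0}\delta^{-1}\|Q_{ie}(G,M_{0,\theta})\|_{L^1_v}=0 .
\]
\end{lemma}

\begin{proof}
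For $|\zeta(v)|\le1$,
\[
\int\zeta Q_{ie}(G,g)\dd v=\int B_1g\,(G-G')\zeta'+\int B_1g\,(G'\zeta'-G\zeta).
\]
The second term is bounded by \eqref{jac}. In the first, use
\[
B_1|G-G'|\le C\delta\jp z^2\int_0^1|\nabla G(v_\tau)|\dd\tau,\qquad v_\tau=v+\tau(v'-v).
\]
As in \eqref{geom}, $v\mapsto v_\tau$ has determinant at least $\frac35$, and $|z|\le C|\xi-\delta v_\tau|$. This proves the first bound.

Let $M=M_{0,\theta}$ and use $z$ as integration variable. Then
\[
Q_{ie}(G,M)=\iint B_1(z,\omega)\Psi_\delta\dd z\dd\omega,\qquad \Psi_\delta=G(v')M(z'+\delta v')-G(v)M(z+\delta v).
\]
We have $\Psi_0=0$ and $|v'|^2+|\xi'|^2=|v|^2+|\xi|^2\ge\frac12(|v|^2+|z|^2)$. Hence $|\Psi_\delta|\le C\delta e^{-c_2(|v|^2+|z|^2)}$ for some $c_2>0$. For almost every $v$,
\[
\delta^{-1}\Psi_\delta\to2(z\cdot\omega)\,\omega\cdot\nabla G(v)\,M(z)+G(v)\,v\cdot\{\nabla M(z')-\nabla M(z)\}.
\]
This limit is odd in $z$, whereas $B_1$ is even. Dominated convergence completes the proof.
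\end{proof}

\section{Compactness of the Electrons on the Fast Time Scale}\label{s3}

By the continuity equation and Lemma~\ref{basic}, every sequence $\delta\to0$ has a subsequence along which
\begin{equation}\label{rhoc}
\rho^\delta(t)\to\rho(t)\quad\text{in the sense of distributions on $\Omega$, locally uniformly in }t,
\end{equation}
where $\rho(t)\in L^1_\loc$ is weakly continuous in $t$. Put
\[
q^\delta(t)=\int_0^1\big\{(1+\eta^2)D(f^\delta)+\sigma D_1\big\}(t+\delta s)\dd s .
\]
By \eqref{free} and \eqref{window}, $\int_0^\infty q^\delta\dd t\le C_0(\delta/\eta+\delta\eta+\delta)\to0$. After a further extraction, $q^\delta(t)\to0$ for almost every $t$. We fix such a subsequence and call these times \emph{regular}.

Suppose that $\Delta\psi_i=e^{\psi_i/\theta}-\rho_i$ for $i=1,2$, with all terms in $L^1_\loc$. Kato's inequality $\Delta|\psi|\ge\operatorname{sgn}(\psi)\Delta\psi$ \cite{Kato} gives
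\begin{equation}\label{kato}
\Delta|\psi_1-\psi_2|\ge|e^{\psi_1/\theta}-e^{\psi_2/\theta}|-|\rho_1-\rho_2| .
\end{equation}
On $\T^3$ this implies
\begin{equation}\label{contr}
\|e^{\psi_1/\theta}-e^{\psi_2/\theta}\|_1\le\|\rho_1-\rho_2\|_1 .
\end{equation}
On $\R^3$, a nonnegative subharmonic function in $L^6$ vanishes. So in both cases the Poisson--Boltzmann equation has at most one solution in $\dot H^1$ for given $\theta$ and $\rho$.

\begin{proposition}\label{fast}
Let $t$ be regular. Every subsequence has a further subsequence along which
\[
f^\delta(t+\delta s)\to e^{\psi/\theta}M_{u,\theta}\quad\text{in }L^1((0,1)\times K\times\R^3)\text{ for all compact }K .
\]
Here $u$ and $\theta$ are constants, $\psi\in\dot H^1$ is independent of $s$, and $\Delta\psi=e^{\psi/\theta}-\rho(t)$. On $\R^3$ we have $(u,\theta)=(0,1)$, and no extraction is needed. On $\T^3$ we have $\sigma u=0$, and $\theta$ lies in a compact interval $I\subset(0,\infty)$ depending only on $C_0$.
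\end{proposition}

\begin{proof}
Index the subsequence by $j$, and let $(F_j,f_j,\phi_j)(s)$ be the solution at time $t+\delta_js$. On $\T^3$ we normalize $\phi_j$ to have mean zero. For $\dot\beta\in C_c[0,\infty)$,
\begin{equation}\label{fasteq}
\partial_s\beta(f_j)+\xi\cdot\nabla_x\beta(f_j)+\dv_\xi(\beta(f_j)\nabla\phi_j)=\dot\beta(f_j)\{\eta Q(f_j,f_j)+\sigma Q_{ei}(f_j,F_j)\}.
\end{equation}

\smallskip\noindent
{\bf Step 1. The collision terms vanish.} We have
\[
\int_{|\xi|\le R}|\xi-\xi_*|^\gamma\dd\xi\le C_R\jp{\xi_*},\qquad \int_{|\xi|\le R}\Phi(|\xi-\delta v|)\dd\xi\le C_R\jp v .
\]
So both collision frequencies are bounded in $L^1_\loc$. Use the last inequality in \eqref{elem}, the Cauchy--Schwarz inequality and $f_j/(1+f_j)^2\le1$. On each compact set we find
\begin{equation}\label{Qzero}
\int\frac{(1+\eta)|Q(f_j,f_j)|+\sigma|Q_{ei}(f_j,F_j)|}{1+f_j}\le C\big(q^{\delta_j}(t)+q^{\delta_j}(t)^{1/2}\big)\to0 .
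\end{equation}

\smallskip\noindent
{\bf Step 2. Strong convergence.} Extract weak limits $f$ of $f_j$ and $\psi$ of $\phi_j$. By \eqref{fasteq} and Lemma~\ref{avg}, the velocity averages of $f_j$ converge strongly. By Lemma~\ref{gain}, $Lf_j\to Lf$ and $Q^+(f_j,f_j)\to Q^+(f,f)$ locally in measure. By \eqref{Qzero}, $f_jLf_j\to Q^+(f,f)$ locally in measure as well.

Where $n=\int f\dd\xi$ is positive we have $Lf>0$, so $f_j$ converges there locally in measure. Where $n=0$, $f_j\to0$ in $L^1_\loc$, because $f_j\ge0$. By Lemma~\ref{basic}, $f_j\to f$ in $L^1((0,1)\times K\times\R^3)$.

\smallskip\noindent
{\bf Step 3. Identification of the limit.} Fatou's lemma gives $D(f)=0$. Since $B>0$ almost everywhere, $f(s,x,\cdot)$ is a Maxwellian or zero, by the equality case of the H-theorem \cite{Golse}. The limit of \eqref{fasteq} is \eqref{vlasov}, so Lemma~\ref{rigid} applies. Absorb $c(s)$ into $\psi$. By \eqref{rhoc}, $\Delta\psi(s)=e^{\psi(s)/\theta}-\rho(t)$. By uniqueness, $\psi$ is independent of $s$, and on $\R^3$ it is also independent of the subsequence. On $\T^3$, \eqref{hmax} gives $\frac32(\theta-1-\log\theta)\le C_0$, which defines $I$.

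\smallskip\noindent
{\bf Step 4. No drift.} Suppose that $\Omega=\T^3$, $\sigma>0$ and $u\ne0$. Pairing $\xi$ with $-\xi$ shows that
\[
p(r)=u\cdot\int_{|\xi|\le r}\mathsf k(\xi)M_{u,\theta}\dd\xi
\]
is positive and increasing for $r>0$. The function $\mathsf k$ is locally bounded and continuous away from $0$, and $f_j\to nM_{u,\theta}$ in $L^1$. Therefore \eqref{fric} and $q^{\delta_j}(t)\to0$ imply that
\[
n\int_{|v|\le N}F_j\;p\big((N^2-|v|^2)^{1/2}\big)\dd v\to0\qquad\text{in measure on }(0,1)\times\T^3 .
\]
Since $n>0$, equi-integrability shows that the mass of $F_j$ in $\{|v|\le N/2\}$, averaged in $s$, tends to zero for every $N$. This contradicts unit mass and bounded energy.
\end{proof}

On the torus, the temperature of an equilibrium is controlled \emph{linearly} by entropies.

\begin{lemma}\label{static}
On $\T^3$, let $M=nM_{u,\theta}$ and $\bar M=\bar nM_{0,\bar\theta}$, where
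\[
n=e^{\psi/\theta},\quad\Delta\psi=n-\rho,\qquad \bar n=e^{\bar\psi/\bar\theta},\quad\Delta\bar\psi=\bar n-\bar\rho,\qquad \psi,\bar\psi\in H^1 .
\]
Suppose that $\rho$ and $\bar\rho$ are probability densities, that $\bar\rho$ is bounded, and that $\theta,\bar\theta$ lie in a compact subset of $(0,\infty)$. Then
\[
|\theta-\bar\theta|+\|n-\bar n\|_1\le C\big\{H(M|\bar M)+|H(M)-H(\bar M)|+\|\rho-\bar\rho\|_1\big\},
\]
where $C$ depends only on that compact set and on $\|\bar\rho\|_\infty$.
\end{lemma}

\begin{proof}
Let $\tilde\psi$ minimize $\int(\frac12|\nabla\tilde\psi|^2+\theta e^{\tilde\psi/\theta}-\bar\rho\tilde\psi)$, and put $\tilde n=e^{\tilde\psi/\theta}$. Then $\Delta\tilde\psi=\tilde n-\bar\rho$. The maximum principle gives $\tilde n\le\|\bar\rho\|_\infty$, so $\tilde\psi$ has bounded oscillation. Since $\int\tilde n=1$, we get $|\log\tilde n|\le C$. Likewise $|\log\bar n|\le C$. By \eqref{contr}, $\|n-\tilde n\|_1\le\|\rho-\bar\rho\|_1$.

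By convexity,
\[
\int(n-\tilde n)\log\tilde n\le\int(n\log n-\tilde n\log\tilde n)\le\int\mathsf h(n,\bar n)+\int(n-\tilde n)\log\bar n ,
\]
and $\int\mathsf h(n,\bar n)\le H(M|\bar M)$. Let $A=\int(\tilde n\log\tilde n-\bar n\log\bar n)$. Since $H(M)=\int n\log n-\frac32\log(2\pi e\theta)$, we obtain
\begin{equation}\label{Atheta}
\big|A-\tfrac32\log(\theta/\bar\theta)\big|\le|H(M)-H(\bar M)|+H(M|\bar M)+C\|\rho-\bar\rho\|_1 .
\end{equation}
Convexity also gives $\theta A\le\int\tilde\psi(\tilde n-\bar n)$ and $\bar\theta A\ge\int\bar\psi(\tilde n-\bar n)$. Hence
\[
(\theta-\bar\theta)A\le-\|\nabla\tilde\psi-\nabla\bar\psi\|_2^2\le0 .
\]
So the left side of \eqref{Atheta} is at least $\frac32|\log(\theta/\bar\theta)|$, which bounds $|\theta-\bar\theta|$. Finally,
\[
\Delta(\theta\log\bar n)=\bar n-\{\bar\rho+(1-\theta/\bar\theta)(\bar n-\bar\rho)\},
\]
and \eqref{contr} gives $\|\tilde n-\bar n\|_1\le C|\theta-\bar\theta|$.
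\end{proof}

\section{\texorpdfstring{$L^1$}{L1} Compactness and Stability Estimates for the Ions}\label{s4}

The first proposition shows that the stability argument of \cite{Lions} tolerates the error terms of Lemma~\ref{weak}. For a force field $E$ we write $\cT_E=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$.

\begin{proposition}\label{comp}
Let $g_j\ge0$ satisfy $H(g_j(t)|\M)\le C$ and $g_j\rightharpoonup g$ in $L^1_\loc$. Let $E_j\rightharpoonup E$ weakly-$*$ in $L^\infty_tL^2_x$, where $E\in L^\infty_tW^{1,1}_\loc$. Suppose that for each $\beta\in\cB$
\[
\cT_{E_j}\beta(g_j)=\dot\beta(g_j)(G_j-g_jN_j)+m_\beta^j+S_\beta^j
\]
with datum $\beta(g_{j,0})$, where $m^j_\beta\ge0$ and $S^j_\beta$ satisfy \eqref{Sb} and \eqref{mb}. Suppose also that $G_j,N_j\ge0$, that $g_{j,0}\to g_0$ and $N_j\to N$ in $L^1_\loc$, that $G_j\to G$ locally in measure, and that $G_j/(1+g_j)$ is locally equi-integrable.

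Then $g$ is a renormalized solution of $\cT_Eg=G-gN$ with datum $g_0$, and $g_j\to g$ in $L^1((0,T)\times K\times\R^3)$ for all $T$ and all compact $K$.
\end{proposition}

\begin{proof}
Extract a subsequence that generates a Young measure on $[0,\infty)$. A bar denotes integration against it in the variable $y$; thus $\overline y=g$.

\smallskip\noindent
{\bf Step 1. Weak limits.} By Lemma~\ref{avg}, the velocity averages of $\beta(g_j)$ converge in $L^2_\loc$. Hence $E_j\beta(g_j)\rightharpoonup E\overline\beta$. By Egorov's theorem and equi-integrability, $\dot\beta(g_j)G_j\rightharpoonup\overline{\dot\beta}\,G$, and in the same way $\overline{(1+y)^{-1}}\,G\in L^1_\loc$. Therefore
\begin{equation}\label{weaklim}
\cT_E\overline\beta=\overline{\dot\beta}\,G-\overline{y\dot\beta}\,N+m_\beta
\end{equation}
with datum $\beta(g_0)$, where $m_\beta\ge0$ is a measure. By \eqref{mb} with $\Lambda=\sqrt k$, the total mass of $m_{\beta_k}$ tends to zero as $k\to\infty$.

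\smallskip\noindent
{\bf Step 2. The equation for $g$.} Let $\Gamma\in C^1$ with $(1+y)\dot\Gamma$ bounded. By Lemma~\ref{renorm},
\[
\cT_E\Gamma(\overline{\beta_k})=\dot\Gamma(\overline{\beta_k})\Big\{\overline{\dot\beta_k}\,G-\overline{y\dot\beta_k}\,N\Big\}+\tilde m_k,\qquad|\tilde m_k|\le Cm_{\beta_k}.
\]
Concavity gives $y\dot\beta_k\le\beta_k$, so the loss term is dominated by $CN$. The functions $\dot\beta_k$ and $(1+\beta_k)^{-1}$ are both nonincreasing, hence positively correlated. With Jensen's inequality this gives
\[
\frac{\overline{\dot\beta_k}}{1+\overline{\beta_k}}\le\overline{\dot\beta_k}\;\overline{(1+\beta_k)^{-1}}\le\overline{\dot\beta_k(1+\beta_k)^{-1}}\le\overline{(1+y)^{-1}} .
\]
So the gain term is dominated as well. Letting $k\to\infty$ yields $\cT_E\Gamma(g)=\dot\Gamma(g)(G-gN)$, with datum $\Gamma(g_0)$.

\smallskip\noindent
{\bf Step 3. Strong convergence.} Apply \eqref{weaklim} to $\log(1+\beta_k)\in\cB$, drop the measure and let $k\to\infty$. By Jensen's inequality and Step 2,
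\[
\cT_E\overline{\log(1+y)}\ge\overline{(1+y)^{-1}}\,G-\overline{y(1+y)^{-1}}\,N\ge\frac{G-gN}{1+g}=\cT_E\log(1+g).
\]
Thus $W=\log(1+g)-\overline{\log(1+y)}$ satisfies $0\le W\le\sqrt g$ and $\cT_EW\le0$, with datum zero. The gap between $\log(1+y)$ and its tangent line at $y=\M$ is at most $\mathsf h(y,\M)$, as one sees by comparing second derivatives. Hence $W\le\overline{\mathsf h(y,\M)}\in L^1((0,T)\times\Omega\times\R^3)$.

Test the inequality with $(T-t)_+\chi_0(|x|/R^2)\chi_0(|v|/R)$, omitting the cutoff in $x$ on $\T^3$. The term $v\cdot\nabla_x$ contributes $O(R^{-1})$. By \eqref{young}, the integral of $g(t)$ over $\{|x|\le2R^2,\ |v|\ge R\}$ is $O(R^{-2})$. So the force term contributes at most $CR^{-1}\|E\|_{L^\infty L^2}R^{3/2}R^{-1}$. Letting $R\to\infty$ gives $W=0$.

By strict concavity the Young measure is a Dirac mass. So $g_j\to g$ locally in measure, and Lemma~\ref{basic} concludes the proof.
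\end{proof}

We now compare $F$ with a strong solution $(\bar F,\bar\phi)$. The next lemma applies to renormalized solutions of \eqref{two}. With $\sigma=0$ it also applies to the limit in Theorem~\ref{t1}.

\begin{lemma}\label{compare}
Let $1\le\lambda\le2$ and $w=(\lambda\bar F-F)_+$. Then
\[
\cT_{-\nabla\phi}\,w\le(\lambda-1)\nu\one_{\{w>0\}}Q(\bar F,\bar F)+\frac\sigma\delta Q_{ie}(w,f)+\mathcal R,
\]
with datum $(\lambda\bar F(0)-F_0)_+$, where $\mathcal R\ge0$ and
\[
\int\mathcal R\dd v\le C\nu\int\jp v^{\max\{\gamma,0\}}|F-\bar F|\dd v+C|\nabla\phi-\nabla\bar\phi|+\frac{2\sigma}\delta\|Q_{ie}(\bar F,f)\|_{L^1_v}.
\]
\end{lemma}

\begin{proof}
For large $k$ we have $w=(\lambda\bar F-\beta_k(F))_+$, and $\dot\beta_k(F)=1$ on $\{w>0\}$. Lemma~\ref{renorm}, applied to $C^1$ approximations of the positive part, gives
\[
\cT_{-\nabla\phi}\,w=\one_{\{w>0\}}\Big\{\lambda\nu Q(\bar F,\bar F)-\nu Q(F,F)+\lambda(\nabla\bar\phi-\nabla\phi)\cdot\nabla_v\bar F-\frac\sigma\delta Q_{ie}(F,f)\Big\}.
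\]
Let $U=|F-\bar F|$. On $\{w>0\}$ we have $F\le2\bar F$, and so
\[
Q(\bar F,\bar F)-Q(F,F)\le Q^+(U,\bar F)+Q^+(\bar F,U)+2\bar F\,LU+U\,L\bar F .
\]
The right side has integral $5\int UL\bar F\dd v$, and $L\bar F\le C\jp v^{\max\{\gamma,0\}}$. The operator $Q_{ie}(\cdot,f)$ is linear and its gain part is positive. Therefore
\[
-\one_{\{w>0\}}Q_{ie}(F,f)=\one_{\{w>0\}}\{Q_{ie}(\lambda\bar F-F,f)-\lambda Q_{ie}(\bar F,f)\}\le Q_{ie}(w,f)+2|Q_{ie}(\bar F,f)| .
\]
The field term is bounded by \eqref{strong}.
\end{proof}

For $\Omega=\T^3$, define
\begin{align*}
Z(t)&=\|\jp v^2(F-\bar F)\|_1,\\
J(t)&=\|F_0-\bar F(0)\|_1+\int_0^t\Big\{Z+\|\nabla\phi-\nabla\bar\phi\|_1+\frac\sigma\delta\|Q_{ie}(\bar F,f)\|_1\Big\},\\
\Sigma(t)&=\Big(H(\bar F(0))-H(F(t))-\nu\int_0^tD(F)\Big)_+ .
\end{align*}

\begin{proposition}\label{stab}
For almost every $t\in[0,T]$ and all $\ell\ge1$,
\[
\|F-\bar F\|_1\le CJ,\qquad \Sigma\le C\ell J+\ell^{-1}Z+Ce^{-\ell/2},
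\]
where $C$ is independent of $\ell$ and $\delta$.
\end{proposition}

\begin{proof}
{\bf Step 1. Consequences of Lemma~\ref{compare}.} Integrate that lemma in $(t,x,v)$. This is allowed because $w\le2\bar F$, which also gives $\int Q_{ie}(w,f)\dd v=0$. For $\lambda=1$ we get the first bound, since $F$ and $\bar F$ have the same mass.

For $\lambda>1$ we have $\int w(t)\ge\lambda-1$ and $\int w(0)\le\lambda-1+J$. Since $\int Q(\bar F,\bar F)\dd v=0$, it follows that
\[
(\lambda-1)\nu\int_0^t\!\!\int\one_{\{F\ge\lambda\bar F\}}Q(\bar F,\bar F)\le CJ .
\]
On $\{F\ge\lambda\bar F\}$ we have $(\lambda-1)\bar F\le|F-\bar F|$, which controls the loss term. Hence
\begin{equation}\label{level}
\nu\int_0^t\!\!\int\one_{\{F\ge\lambda\bar F\}}\{Q^+(\bar F,\bar F)+\bar FL\bar F\}\le\frac{CJ}{\lambda-1},\qquad1<\lambda\le2 .
\end{equation}

\smallskip\noindent
{\bf Step 2. The entropy production.} Put $\kappa=e^{-\ell}$, $G=\bar F+\kappa$, $a=FF_*$ and $\bar a=\bar F\bar F_*$. Let $\mathcal G$ be the set of collisions such that $F<2\bar F$ at all four velocities. It is invariant under the collision symmetries. On $\mathcal G$ the function $Ba\log F$ is integrable and $\log F'$ is bounded above. Thus
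\[
D(F)\ge\int_{\mathcal G}Ba\log\frac F{F'}\ge\int_{\mathcal G}Ba\log\frac G{G'}-\int_{\mathcal G}Ba\log_+\frac GF-\int_{\mathcal G}Ba\log_+\frac{F'}{\bar F'}=:I_1-I_2-I_3 .
\]
On $\mathcal G$ we have $F\log_+(G/F)\le|F-\bar F|+2(\kappa\bar F)^{1/2}$ and $F_*\le2\bar F_*$. So $I_2\le CZ+C\sqrt\kappa$.

For $I_3$ we use $a\le4\bar a$ and
\[
\log_+\frac{F'}{\bar F'}\le\kappa+\int_{1+\kappa}^2\one_{\{F'\ge\lambda\bar F'\}}\dd\lambda\qquad\text{on }\mathcal G .
\]
By \eqref{level}, $\nu\int_0^tI_3\le C\kappa+C\ell J$.

For $I_1$, note that $|\log G|\le C\ell$ and $\int_{\mathcal G}B|a-\bar a|\le CZ$. Also $\nu\int_0^t\int_{\mathcal G^c}B\bar a\le CJ$, by \eqref{level} with $\lambda=2$. Therefore
\[
\nu\int_0^tI_1\ge-\nu\int_0^t\!\!\int Q(\bar F,\bar F)\log G-C\ell J=\int\mathfrak h(\bar F(0))-\int\mathfrak h(\bar F(t))-C\ell J,
\]
where $\mathfrak h(y)=(y+\kappa)\log(y+\kappa)-\kappa\log\kappa$ and we have used the equation for $\bar F$. Since $|\mathfrak h(y)-y\log y|\le2\sqrt{\kappa y}$, we conclude that
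\begin{equation}\label{Dlow}
\nu\int_0^tD(F)\ge H(\bar F(0))-H(\bar F(t))-C\ell J-C\sqrt\kappa .
\end{equation}

\smallskip\noindent
{\bf Step 3. The entropy.} Let $G_1=\bar F+\kappa e^{-\jp v}$. Then $|\log G_1|\le C\ell+\jp v\le C\ell+\ell^{-1}\jp v^2$. From $\mathsf h(F,G_1)\ge0$ we get
\[
H(F)\ge\int\bar F\log G_1+\int(F-\bar F)\log G_1-C\kappa\ge H(\bar F)-C\ell J-\ell^{-1}Z-C\kappa .
\]
Adding \eqref{Dlow} proves the proposition.
\end{proof}

\section{Proof of the Main Results}\label{s5}

\begin{proof}[\bf Proof of Theorem~\ref{t1}]
Take the subsequence of Section~\ref{s3}, and extract weak limits $F$ of $F^\delta$ and $\phi$ of $\phi^\delta$. By Lemma~\ref{basic}, $\nabla\phi\in L^\infty_tW^{1,1}_\loc$.

\smallskip\noindent
{\bf Step 1. The ions.} For $\beta\in\cB$, the term $\nu\dot\beta(F^\delta)Q(F^\delta,F^\delta)$ is bounded in $L^1_\loc$, by \eqref{elem} and \eqref{free}. By Lemmas~\ref{weak} and~\ref{avg}, the velocity averages of $F^\delta$ converge strongly. If $\nu>0$, Lemma~\ref{gain} applies. So the hypotheses of Proposition~\ref{comp} hold with $G_j=\nu Q^+(F^\delta,F^\delta)$ and $N_j=\nu LF^\delta$. Thus $F^\delta\to F$ strongly, and $F$ is a renormalized solution of the first equation in \eqref{ion}. The continuity equation passes to the limit by Lemma~\ref{basic}.

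\smallskip\noindent
{\bf Step 2. The electrons and the field.} For regular $t$, let $f(t)=e^{\psi_t}\M$ be the limit in Proposition~\ref{fast}. It is measurable in $t$, being a pointwise limit of the averages $\int_0^1f^\delta(t+\delta s)\dd s$. By dominated convergence,
\[
\int_0^T\!\!\int_0^1\|f^\delta(t+\delta s)-f(t)\|_{L^1(K\times\R^3)}\dd s\dd t\to0 .
\]
Translations are continuous in $L^1$, so we may replace $f(t)$ by $f(t+\delta s)$. This gives $f^\delta\to f$ in $L^1((0,T)\times K\times\R^3)$. Consequently $\Delta\phi(t)=e^{\psi_t}-\rho(t)=\Delta\psi_t$, and $\phi(t)=\psi_t$ because both lie in $\dot H^1$.

After a further extraction, $\Delta\phi^\delta(t)\to\Delta\phi(t)$ in $L^1_\loc$ for almost every $t$. Since $\phi^\delta(t)$ is bounded in $\dot H^1$, interior elliptic estimates give $\nabla\phi^\delta(t)\to\nabla\phi(t)$ in $L^1_\loc$. Dominated convergence in $t$ gives the stated convergence of the field. Fatou's lemma gives \eqref{limfree}.

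\smallskip\noindent
{\bf Step 3. Weak--strong uniqueness.} Let $\gamma\le0$ or $\nu=0$, and let $(\bar F,\bar\phi)$ be a strong solution with datum $F_0$. For $R\ge2$ put $\varpi=e^{-\jp x/R}$ and $Z_R=\|\varpi(F-\bar F)\|_1$.

By Kato's inequality, $\Delta\phi_-\ge-1$, where $\phi_-=\max\{-\phi,0\}$. The mean value inequality and the $L^6$ bound then show that $\phi$ is bounded below. Hence $|\phi-\bar\phi|\le C|e^\phi-e^{\bar\phi}|$. Integrate \eqref{kato} against $\varpi$ and use $|\Delta\varpi|\le C\varpi/R$. For large $R$ we get $\|\varpi(e^\phi-e^{\bar\phi})\|_1\le2Z_R$, and so $\|\varpi(1-\Delta)(\phi-\bar\phi)\|_1\le CZ_R$. The gradient of the kernel of $(1-\Delta)^{-1}$ is integrable against $e^{|x|/2}$. Therefore
\[
\|\varpi(\nabla\phi-\nabla\bar\phi)\|_1\le CZ_R .
\]
Splitting at $|v|=R$ and using \eqref{young} and \eqref{strong}, we also have
\[
\iint|v||\nabla\varpi||F-\bar F|\dd v\dd x\le Z_R+CR^{-2}.
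\]
Write $Z_R=2\iint\varpi(\bar F-F)_++\int\varpi(\rho-\bar\rho)$. Estimate the first term by Lemma~\ref{compare} with $\lambda=1$ and $\sigma=0$, and the second by the continuity equations. This gives
\[
Z_R(t)\le C\int_0^tZ_R+CR^{-2},
\]
with $C$ independent of $R$. Gr\"onwall's inequality and $R\to\infty$ yield $F=\bar F$, and then $\phi=\bar\phi$. The limit is unique on $[0,T]$, so the whole family converges.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t2}]
It suffices to prove both claims along a subsequence of any given sequence. We use the subsequence of Section~\ref{s3}.

\smallskip\noindent
{\bf Step 1. Proof of (1).} The operator $\nabla\Delta^{-1}$ is compact from measures on $\T^3$ to $L^1$. So in Proposition~\ref{fast} we also have $\nabla\phi^\delta(t+\delta s)\to\nabla\psi$ in $L^1((0,1)\times\T^3)$, by \eqref{rhoc}. The infimum in (1) is a bounded function of $t$, and its average over $[t,t+\delta]$ therefore tends to zero at each regular $t$. Dominated convergence and Fubini's theorem prove (1).

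\smallskip\noindent
{\bf Step 2. The limiting electrons are isentropic.} Let $\bar n=e^{\bar\phi/\bar\theta}$. From \eqref{ion},
\[
\frac{\mathrm d}{\mathrm dt}\frac12\int|v|^2\bar F=-\int\bar\phi\,\partial_t\bar\rho,\qquad
\frac{\mathrm d}{\mathrm dt}\frac12\|\nabla\bar\phi\|_2^2=\int\bar\phi\,\partial_t(\bar\rho-\bar n).
\]
By \eqref{law}, $\frac32\partial_t\bar\theta=\int\bar\phi\,\partial_t\bar n=\bar\theta\,\partial_t\int\bar n\log\bar n$. Thus $H(\bar f)$ is constant in time. By \eqref{sep} and \eqref{prep},
\begin{equation}\label{Hup}
H(f^\delta)-H(\bar f)\le\Sigma^\delta+o(1),\qquad \mathcal E^\delta-\bar{\mathcal E}\le o(1),
\end{equation}
uniformly for almost every $t\in[0,T]$.

\smallskip\noindent
{\bf Step 3. An inequality at fixed time.} The function $\bar\theta\log\bar f-\bar\phi+|\xi|^2/2$ depends only on $t$. With the two Poisson equations and the equality of the masses, this gives
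\[
\mathcal E-\bar{\mathcal E}=\bar\theta H(f|\bar f)-\bar\theta\{H(f)-H(\bar f)\}+\frac12\|\nabla\phi-\nabla\bar\phi\|_2^2+\int\Big(\frac{|v|^2}2+\bar\phi\Big)(F-\bar F).
\]
In the last integral we may add a constant to the weight. So this integral is at least $\frac12Z-C\int\jp v^2(\bar F-F)_+$. Split at $|v|^2=C_1\ell$ with $C_1$ large, and use \eqref{strong} and Proposition~\ref{stab}:
\[
\int\jp v^2(\bar F-F)_+\le C\ell J+Ce^{-\ell/2}.
\]
By \eqref{Hup}, $|H(f)-H(\bar f)|\le-\{H(f)-H(\bar f)\}+2\Sigma+o(1)$. Insert the bound for $\Sigma$ from Proposition~\ref{stab}. For large $\ell$ the term $\ell^{-1}Z$ is absorbed, and we obtain
\begin{equation}\label{thermo}
H(f^\delta|\bar f)+|H(f^\delta)-H(\bar f)|+\|\nabla\phi^\delta-\nabla\bar\phi\|_2^2+Z^\delta\le C\ell J^\delta+Ce^{-\ell/2}+o(1).
\end{equation}

By Lemma~\ref{smooth}, the functions $J^\delta$ are uniformly Lipschitz. After an extraction they converge uniformly to a function $J_0$, with $J_0(0)=0$. In view of \eqref{thermo}, it remains to prove that $J_0=0$.

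Write $Q_{ie}(\bar F,f)=Q_{ie}(\bar F,f-\bar f)+Q_{ie}(\bar F,\bar f)$. Both parts of Lemma~\ref{smooth}, together with the boundedness of $\nabla\Delta^{-1}$ on $L^1(\T^3)$, give
\begin{equation}\label{JX}
J_0(t)\le C\limsup_{\delta\to0}\int_0^tX^\delta,\qquad X^\delta=Z^\delta+\|n^\delta-\bar n\|_1+\sigma\|\jp\xi^2(f^\delta-\bar f)\|_1 .
\end{equation}

\smallskip\noindent
{\bf Step 4. A linear bound for $X^\delta$.} Fix a regular $t<T$ and put $p=\ell J_0(t)+e^{-\ell/2}$. We claim that
\begin{equation}\label{claim}
\limsup_{\delta\to0}\int_0^1X^\delta(t+\delta s)\dd s\le Cp .
\end{equation}
Take a subsequence that realizes the upper limit. By Proposition~\ref{fast} we may assume that, for almost every $s$, the functions $f_j=f^{\delta_j}(t+\delta_js)$ converge in $L^1$ to $M=nM_{u,\theta}$. Here $n=e^{\psi/\theta}$, $\Delta\psi=n-\rho(t)$, $\theta\in I$ and $\sigma u=0$. Fix such an $s$ at which \eqref{thermo} holds for all $j$.

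Since $|\partial_t\log\bar f|\le C\jp\xi^2$, we may freeze $\bar f$ at time $t$. Recall the identity
\begin{equation}\label{ident}
H(g)-H(\bar f)=H(g|\bar f)+\int(g-\bar f)\log\bar f
\end{equation}
for probability densities $g$. With \eqref{thermo} it gives
\[
\limsup_j\Big\{H(f_j|\bar f)+\Big|\int(f_j-\bar f)\log\bar f\Big|\Big\}\le Cp,\qquad\|\rho(t)-\bar\rho(t)\|_1\le Cp .
\]
By \eqref{young},
\[
\int_{|\xi|>N}\frac{|\xi|^2}{4\bar\theta}f_j\le H(f_j|\bar f)+\int_{|\xi|>N}e^{|\xi|^2/(4\bar\theta)}\bar f .
\]
Letting $j\to\infty$ and then $N\to\infty$, we find
\begin{equation}\label{tail}
\limsup_j\|\jp\xi^2(f_j-M)\|_1\le Cp .
\end{equation}
Hence $|\int(M-\bar f)\log\bar f|\le Cp$. Fatou's lemma gives $H(M|\bar f)\le Cp$, and \eqref{ident} gives $|H(M)-H(\bar f)|\le Cp$. By Lemma~\ref{static},
\[
|\theta-\bar\theta|+\|n-\bar n\|_1\le Cp .
\]
If $\sigma>0$, then $u=0$, and so $\|\jp\xi^2(M-\bar f)\|_1\le Cp$. Together with \eqref{thermo} and \eqref{tail}, this shows that $\limsup_jX^{\delta_j}(t+\delta_js)\le Cp$ for almost every $s$. As $X^\delta$ is uniformly bounded, \eqref{claim} follows.

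\smallskip\noindent
{\bf Step 5. Conclusion.} By \eqref{JX}, \eqref{claim}, Fubini's theorem and Fatou's lemma,
\[
J_0(t)\le C_2\int_0^t(\ell J_0+e^{-\ell/2})
\]
for all large $\ell$, with $C_2$ independent of $\ell$. If $J_0=0$ on $[0,t_0]$, Gr\"onwall's inequality gives
\[
J_0(t)\le C_2Te^{-\ell/2+C_2\ell(t-t_0)}\qquad(t\ge t_0).
\]
Letting $\ell\to\infty$ shows that $J_0(t)=0$ for $t\le t_0+1/(4C_2)$. Finitely many steps cover $[0,T]$. Finally, let $\delta\to0$ and then $\ell\to\infty$ in \eqref{thermo}.
\end{proof}

\appendix

\section{Existence of Renormalized Solutions}\label{appA}

The following result is not used in the proofs above. It shows that the class of solutions is nonempty for all data, and it follows the method of \cite{DL,Lions}.

\begin{proposition}
Fix $\delta,\nu,\eta,\sigma$. Let $F_0,f_0\ge0$ satisfy $\mathcal F(0)<\infty$, with unit masses if $\Omega=\T^3$. Then \eqref{two} has a global renormalized solution with these data.
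\end{proposition}

\begin{proof}
{\bf Step 1. Approximation.} Let $k\ge2$. Multiply each collision kernel by $\min\{1,(2-S/k)_+\}$, where $S$ is the sum of the four values of the unknowns involved in the collision. Restrict it also to the set where $|x|\le k$, the relative speed is at least $1/k$, and the sum of the two squared velocities is at most $k$. The collision symmetries are preserved. The new operators are bounded, compactly supported and Lipschitz in $L^\infty$, and their collision frequencies are bounded.

Let $q=\rho-n$ and $\mathsf G_k=(k^{-1}-\Delta)^{-1}e^{\Delta/k}$. Replace the Poisson equation by $\phi(t)=\mathsf G_kq((t-\tau)_+)$ with $\tau>0$, and the field energy by $\frac12\langle\mathsf G_kq,q\rangle$. This form is continuous on $L^1+L^2$ and does not exceed the Coulomb energy.

Truncate $F_0/\M$ and $f_0/\M$ to the interval $[1/N,N]$, and set them equal to $1$ for $|x|>N$. As $N\to\infty$, the entropies converge, the charge converges in $L^1+L^2$, and on $\T^3$ the masses and kinetic energies converge. Choose $N\ge k$ so that the resulting errors in the initial functionals are at most $1/k$.

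On each time interval of length $\tau$ the field is given, smooth in $x$ and bounded. Picard iteration along characteristics gives a global solution. On $[0,k]$, both $F$ and $f$ are bounded below on compact sets and above by $Ce^{-|\cdot|^2/4}$. Their differences from $\M$ are bounded in $L^1$ with weight $\jp\cdot^2$, and $\nabla\phi$ is bounded in $L^1\cap L^\infty$. By Gr\"onwall's inequality these bounds do not depend on $\tau$.

The energy and entropy identities can therefore be computed along characteristics. By the continuity equations, $\nabla\mathsf G_kq$ is Lipschitz in time, so the delay causes an error of at most $C_k\tau$. Choose $\tau$ so that this is at most $1/k$.

\smallskip\noindent
{\bf Step 2. The limit $k\to\infty$.} We have $\|\nabla\mathsf G_kq\|_2^2+k^{-1}\|\mathsf G_kq\|_2^2\le\langle\mathsf G_kq,q\rangle$. So the fields are bounded in $L^\infty L^2$, and their weak limit satisfies the Poisson equation. By \eqref{elem} and Lemma~\ref{avg}, the velocity averages of both species converge strongly.

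The proof of Lemma~\ref{gain} applies to all four collision operators. Indeed, \eqref{elem} may be integrated against the truncated kernels, and the cutoff factors tend to $1$ locally in measure, so they disappear by equi-integrability. For the cross operators one uses the conserved momentum $V=v+\delta\xi$, in terms of which
\[
v'=\frac{V-\delta z'}{1+\delta^2},\qquad \xi'=\frac{\delta V+z'}{1+\delta^2}.
\]
For fixed $z$ and $\delta$, the averages over $\omega$ are again convolutions with absolutely continuous measures on spheres.

Now apply Proposition~\ref{comp} with $m=S=0$ to each species, after rescaling time for the electrons. It gives the renormalized equations and strong convergence. The continuity equation, and the masses on $\T^3$, pass to the limit by Lemma~\ref{basic}. Lower semicontinuity gives \eqref{free} and \eqref{sep}.
\end{proof}

\section{Other Preliminary Lemmas}\label{appB}

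For $a,a'\ge0$, $\Lambda>1$ and $d=d(a,a')$, we have
\begin{equation}\label{elem}
a'\le\Lambda a+\frac d{\log\Lambda},\qquad|a-a'|^2\le\max\{a,a'\}\,d,\qquad|a-a'|\le d+\sqrt{ad}.
\end{equation}
We also use Young's inequality in the form
\begin{equation}\label{young}
a\lambda\le\mathsf h(a,\bar a)+\bar ae^\lambda\quad(\lambda\in\R),\qquad\text{in particular}\qquad\tfrac14|v|^2g\le\mathsf h(g,\M)+\M e^{|v|^2/4}.
\end{equation}

\begin{lemma}\label{basic}
Let $K$ be compact. If $H(g|\M)\le C$, then $\int_{K\times\R^3}g(\jp v^2+\log_+g)\le C_K$. Hence the functions $\jp v^pg$, $p<2$, are equi-integrable and tight on $K\times\R^3$, and $\int g\dd v$ is bounded in $L\log L(K)$. If $\|\nabla\phi\|_2\le C$ and $\Delta\phi$ is a difference of two such densities, then $\nabla\phi$ is bounded in $W^{1,1}(K)$.
\end{lemma}

\begin{proof}
The bounds on $g$ follow from \eqref{young}, from $g\log_+g\le\mathsf h(g,\M)+g$, and from Jensen's inequality. The last claim is the local $L\log L\to L^1$ bound for Calder\'on--Zygmund operators \cite{Stein}.
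\end{proof}

\begin{lemma}[Velocity averaging, \cite{DLM,PS}]\label{avg}
Let $h_j$ be bounded in $L^\infty$, and suppose that
\[
(\partial_t+v\cdot\nabla_x)h_j=\sum_{|\iota|\le2}\partial_v^\iota m_{j,\iota},
\]
where the measures $m_{j,\iota}$ are locally bounded, uniformly in $j$. Then $\int h_j\chi\dd v$ is relatively compact in $L^1_\loc$ for every $\chi\in C_c(\R^3)$.
\end{lemma}

By the Hahn--Banach theorem, a distribution that satisfies \eqref{Sb} has locally the required form. If $H(g_j|\M)\le C$ and the lemma applies to $\beta_k(g_j)$ for each $k$, then the averages of $g_j$ are also compact. Indeed, $g_j-\beta_k(g_j)\to0$ in $L^1_\loc$ as $k\to\infty$, uniformly in $j$.

\begin{lemma}[Renormalization, \cite{DLode}]\label{renorm}
Let $E\in L^\infty_tW^{1,1}_\loc$ and $g,g_0\in L^\infty$. Suppose that $\cT_Eg=q+m$ with datum $g_0$, where $q\in L^1_\loc$ and $m\ge0$ is a Radon measure on $[0,\infty)\times\Omega\times\R^3$. Then for $\Gamma\in C^1$ with bounded derivative,
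\[
\cT_E\Gamma(g)=\dot\Gamma(g)q+\tilde m,\qquad|\tilde m|\le\|\dot\Gamma\|_\infty\,m,
\]
with datum $\Gamma(g_0)$.
\end{lemma}

\begin{proof}
Mollify in $(x,v)$. The commutator with $\cT_E$ tends to zero in $L^1_\loc$, by \cite[Lemma II.1]{DLode}. The mollified function has locally bounded variation in $t$. In the chain rule, the mollified measure is multiplied by a factor of size at most $\|\dot\Gamma\|_\infty$. Now remove the mollification.
\end{proof}

The last lemma is due to Lions \cite{Lions}. We include a proof because we use it for sequences that do not solve a fixed Boltzmann equation.

\begin{lemma}\label{gain}
Let $g_j\ge0$ satisfy $H(g_j(t)|\M)\le C$ and $\int D(g_j)\dd t\le C$. Suppose that $g_j\rightharpoonup g$, and that the velocity averages of $g_j$ converge in $L^1_\loc$. Then $Lg_j\to Lg$ in $L^1_\loc$, the functions $Q^+(g_j,g_j)/(1+g_j)$ are locally equi-integrable, and $Q^+(g_j,g_j)\to Q^+(g,g)$ locally in measure.
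\end{lemma}

\begin{proof}
The operator $L$ is convolution with $A(z)=c|z|^\gamma$. There are $A_k\in C_c$ such that, for each $R$,
\[
\sup_{v_*}\jp{v_*}^{-2}\int_{|v|\le R}|A-A_k|(v-v_*)\dd v\to0 .
\]
This reduces the first claim to the convergence of velocity averages. By \eqref{elem},
\[
Q^+(g_j,g_j)\le\Lambda g_jLg_j+\mathsf d_j/\log\Lambda
\]
with $\mathsf d_j$ bounded in $L^1$, which gives the second claim.

Let $B_k=B\one_{\{1/k\le|z|\le k\}}$. The last inequality also holds for the kernel $B-B_k$. So the gain term of this kernel tends to zero locally in measure as $k\to\infty$, uniformly in $j$. By monotone convergence for $g$, it suffices to prove the third claim for the kernel $B_k$.

The functions $e_j=\int g_j(\jp v^2+\log_+g_j)\dd v$ are bounded in $L^1_\loc$. It is therefore enough to show that, along a subsequence and for each $\Lambda$,
\[
\one_{\{e_j\le\Lambda\}}\|Q^+(g_j,g_j)-Q^+(g,g)\|_{L^1_v}\to0\qquad\text{for almost every }(t,x).
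\]
Choose the subsequence so that $g_j(t,x,\cdot)\to g(t,x,\cdot)$ in the sense of distributions for almost every $(t,x)$. Fix such a point, and keep only the indices with $e_j\le\Lambda$. Then $g_jg_{j*}\rightharpoonup gg_*$ weakly in $L^1(\R^6)$. For suitable $|\zeta_j|\le1$, the norm above equals
\[
\iint(g_jg_{j*}-gg_*)\,\mathsf A\zeta_j\dd v\dd v_*,\qquad\mathsf A\zeta=\int B_k(z,\omega)\,\zeta(V+z'/2)\dd\omega,
\]
where $V=(v+v_*)/2$, $z=v-v_*$ and $z'=z-2(z\cdot\omega)\omega$.

For fixed $z$, $\mathsf A$ is convolution in $V$ with an absolutely continuous measure on a sphere. The Fourier transform of such a measure vanishes at infinity. So if $\zeta_j$ converges weakly-$*$, as we may assume, then the bounded sequence $\mathsf A\zeta_j$ converges in $L^1_\loc(\R^6)$. By Egorov's theorem the integral tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGNS} C. Bardos, F. Golse, T. T. Nguyen and R. Sentis, The Maxwell--Boltzmann approximation for ion kinetic modeling, \emph{Phys. D} 376--377 (2018), 94--107; arXiv:1606.05586.

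\bibitem{Bou} F. Bouchut, Global weak solution of the Vlasov--Poisson system for small electrons mass, \emph{Comm. Partial Differential Equations} 16 (1991), 1337--1365.

\bibitem{DLD} P. Degond and B. Lucquin-Desreux, The asymptotics of collision operators for two species of particles of disparate masses, \emph{Math. Models Methods Appl. Sci.} 6 (1996), 405--436.

\bibitem{DD} L. Desvillettes and J. Dolbeault, On long time asymptotics of the Vlasov--Poisson--Boltzmann equation, \emph{Comm. Partial Differential Equations} 16 (1991), 451--489.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, \emph{Ann. of Math.} 130 (1989), 321--366.

\bibitem{DLode} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DLM} R. J. DiPerna, P.-L. Lions and Y. Meyer, $L^p$ regularity of velocity averages, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 271--287.

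\bibitem{FG} P. Flynn and Y. Guo, The massless electron limit of the Vlasov--Poisson--Landau system, \emph{Comm. Math. Phys.} 405 (2024); arXiv:2301.00919.

\bibitem{Golse} F. Golse, The Boltzmann equation and its hydrodynamic limits, in \emph{Handbook of Differential Equations: Evolutionary Equations}, Vol. II, Elsevier, 2005, 159--301.

\bibitem{GGPS} E. Grenier, Y. Guo, B. Pausader and M. Suzuki, Derivation of the ion equation, \emph{Quart. Appl. Math.} 78 (2020), 305--332.

\bibitem{GPI} M. Griffin-Pickering and M. Iacobelli, Global well-posedness for the Vlasov--Poisson system with massless electrons in the 3-dimensional torus, \emph{Comm. Partial Differential Equations} 46 (2021); arXiv:1810.06928.

\bibitem{GJ} Y. Guo and J. Jang, Global Hilbert expansion for the Vlasov--Poisson--Boltzmann system, \emph{Comm. Math. Phys.} 299 (2010), 469--501.

\bibitem{GP} Y. Guo and B. Pausader, Global smooth ion dynamics in the Euler--Poisson system, \emph{Comm. Math. Phys.} 303 (2011), 89--125.

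\bibitem{Her} M. Herda, On massless electron limit for a multispecies kinetic system with external magnetic field, \emph{J. Differential Equations} 260 (2016), 7861--7891.

\bibitem{Kato} T. Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} 13 (1972), 135--148.

\bibitem{LW} F. Li and Y. Wang, Global Hilbert expansion for the ionic Vlasov--Poisson--Boltzmann system, arXiv:2601.02006.

\bibitem{Lions} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications, I, II, III, \emph{J. Math. Kyoto Univ.} 34 (1994), 391--427, 429--461, 539--584.

\bibitem{Mis} S. Mischler, Kinetic equations with Maxwell boundary conditions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010), 719--760.

\bibitem{PS} B. Perthame and P. E. Souganidis, A limiting case for velocity averaging, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 31 (1998), 591--598.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

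\bibitem{YZW} Q. Ye, F. Zhou and W. Wu, Global compressible Euler--Poisson limit of the ionic Vlasov--Poisson--Boltzmann system for all cutoff potentials, arXiv:2601.08409.

\end{thebibliography}
\end{document}
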